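\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\OO{\mathcal{O}}
\def\DD{\mathcal{D}}
\def\A{\mathfrak{A}}
\def\Bir{\mathrm{Bir}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title{Log Calabi--Yau threefolds with finite group actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify the symmetry groups that finite groups of volume-preserving
birational maps induce on dual complexes of log Calabi--Yau threefolds of
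index one with maximal intersection. As a consequence, the Jordan constant of
the volume-preserving Cremona group of rank~$3$ equals~$48$.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the \emph{volume-preserving Cremona group}
$\Bir(\P^n,\Delta)$. It consists of the birational selfmaps of $\P^n$ that
multiply the form
$$
\frac{dx_1}{x_1}\wedge\ldots\wedge\frac{dx_n}{x_n}
$$
by a constant; here $\Delta$ is the union of the coordinate hyperplanes.
More generally, we consider the group $\Bir(X,D)$ of crepant birational
selfmaps of a log Calabi--Yau pair $(X,D)$ with maximal intersection, that is,
of coregularity zero.

The \emph{Jordan constant} of a group is the least number $J$ such that each
of its finite subgroups has a normal abelian subgroup of index at most~$J$.
For the full Cremona group of rank~$2$ it equals $7200$, see~\cite{Yasinsky},
and an explicit bound in rank~$3$ was found in~\cite{PS}. Finite groups acting
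on log Calabi--Yau surfaces were investigated in~\cite{LPT} and~\cite{Wang}.
Wang proved in~\cite{Wang} that the Jordan constant of $\Bir(\P^2,\Delta)$
equals~$12$, and that the Jordan constant of $\Bir(\P^3,\Delta)$ is at
most~$144$. The exact value in rank~$3$ was left open, and our aim is to
find it.

If $(X,D)$ is three-dimensional of index one and has maximal intersection,
then its dual complex $\DD(X,D)$ is a two-dimensional sphere~\cite{KX}. Thus a
finite group $G\subset\Bir(X,D)$ determines a finite subgroup
$\bar{G}\subset\mathrm{O}(3)$, up to conjugation. We begin by listing all the
groups that appear in this way.

\begin{theorem}\label{theorem:groups}
Let $(X,D)$ be a three-dimensional log Calabi--Yau pair of index one with
maximal intersection, and let $G\subset\Bir(X,D)$ be a finite group.
\begin{itemize}
\item[(i)] The kernel of $G\to\bar{G}$ is abelian of rank at most~$3$.
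\item[(ii)] The group $\bar{G}$ is conjugate to a subgroup of one of the groups
$O_h$, $D_{6h}$, $D_{5h}$, $D_{4d}$. These are the symmetry groups of a cube,
a hexagonal prism, a pentagonal prism and a square antiprism, of orders $48$,
$24$, $20$ and~$16$.
\item[(iii)] Every subgroup of these four groups equals $\bar{G}$ for some
finite group $G\subset\Bir(\P^3,\Delta)$.
\end{itemize}
\end{theorem}

This gives the Jordan constant. The upper bound holds for pairs of any index.

\begin{theorem}\label{theorem:Jordan}
Let $(X,D)$ be a three-dimensional log Calabi--Yau pair with maximal
intersection.
\begin{itemize}
\item[(i)] Every finite subgroup of $\Bir(X,D)$ is solvable, and has a normal
abelian subgroup of rank at most~$3$ and index at most~$48$.
\item[(ii)] The Jordan constant of $\Bir(\P^3,\Delta)$ equals~$48$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem~\ref{theorem:groups} is a birational counterpart of the
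crystallographic restriction. Its list consists of $39$ conjugacy classes:
the $32$ crystallographic point groups, which come from monomial maps, and the
seven groups
$$
C_5,\ C_{5v},\ C_{5h},\ D_5,\ D_{5h},\ S_8,\ D_{4d},
$$
which come from the periodic recurrences of Lyness and Todd.
Theorem~\ref{theorem:Jordan}(i) also shows that a threefold with a faithful
action of a non-solvable finite group $G$, such as $\A_5$, never has
$G$-coregularity zero in the sense of~\cite{LPT}.
\end{remark}

The two-dimensional theory bounds the orders of rotations in $\bar{G}$. It
says nothing against the icosahedral group, or against rotary reflections of
orders $10$ and~$12$, because all their point stabilizers do occur on
surfaces. To exclude them we pass to a terminal Fano model and bound the
degree of the double curve of the boundary. This bound is a logarithmic
variant of the Chern class argument of Miyaoka~\cite{Miyaoka} and
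Kawamata~\cite{Kawamata}.

Here is how the paper is arranged. In~\S\ref{section:preliminaries} we collect
facts about dual complexes and equivariant models, and prove
Theorem~\ref{theorem:groups}(i). In~\S\ref{section:surfaces} we recall what
happens on surfaces, which reduces Theorem~\ref{theorem:groups}(ii) to three
groups. In~\S\ref{section:fibrations} we exclude these groups on conic bundles
and del Pezzo fibrations. In~\S\ref{section:boundary} we describe
anticanonical boundaries on terminal Fano threefolds.
Section~\ref{section:Fano}, the technical core of the paper, excludes the three
groups on Fano threefolds, and so proves Theorems~\ref{theorem:groups}(ii)
and~\ref{theorem:Jordan}(i). The examples in~\S\ref{section:examples} give
the remaining assertions.

\subsection*{Notation and conventions}
All varieties are complex. A \emph{log Calabi--Yau pair} is a projective log
canonical pair $(X,D)$, where $D$ is an effective $\Q$-divisor with
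$K_X+D\sim_{\Q}0$. It has \emph{index one} if $D$ is integral and
$K_X+D\sim 0$. In this case $\omega$ denotes a rational top form with
divisor~$-D$, and $\Bir(X,D)$ consists of the birational selfmaps that preserve
$\omega$ up to a constant. The pair has \emph{maximal intersection} if
$\dim\DD(X,D)=\dim X-1$.

For finite subgroups of $\mathrm{O}(3)$ we use the Schoenflies notation. In
particular, $I\cong\A_5$ is the rotation group of an icosahedron. The group
$S_{2m}$ is cyclic of order~$2m$; it is generated by a rotation through
$\pi/m$ composed with the reflection in the plane orthogonal to the axis.

\section{Preliminaries}
\label{section:preliminaries}

The dual complex $\DD(X,D)$ is the dual complex of the divisors of
discrepancy~$-1$ on a log resolution, see~\cite{dFKX}. Its points are the
quasi-monomial valuations of log discrepancy zero, taken up to scaling. Hence
$\Bir(X,D)$ acts on it. For a finite group $G\subset\Bir(X,D)$ one can choose a
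log resolution $W\to X$ on which $G$ acts biregularly, and then $G$ permutes
the simplices of the corresponding triangulation. We write $\bar{G}$ for the
group of homeomorphisms of $\DD(X,D)$ induced by~$G$.

\begin{theorem}[{Koll\'ar and Xu~\cite{KX}}]\label{theorem:KX}
Let $(X,D)$ be a three-dimensional log Calabi--Yau pair with maximal
intersection. Then $\DD(X,D)$ is a compact connected surface, possibly with
boundary. The link of a vertex $E$ is the dual complex of the log Calabi--Yau
surface obtained by adjunction to $E$ on a dlt model. If $D$ is not integral,
then $\DD(X,D)$ is a disc. If $(X,D)$ has index one, then $\DD(X,D)$ is a
sphere.
\end{theorem}

Let us indicate how this follows from~\cite{KX}. By
\cite[Theorem~2]{KX} the complex is purely two-dimensional and has no first
rational cohomology. Each link is a segment or a circle. If $D$ is not
integral, the complex is contractible by~\cite[Proposition~3]{KX}. In the
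index one case all the links are circles, and the iterated residues of
$\omega$ give an orientation.

A finite group of homeomorphisms of a sphere (respectively, a disc) is
conjugate to a subgroup of $\mathrm{O}(3)$ (respectively, $\mathrm{O}(2)$).
We will regard $\bar{G}$ as such a subgroup.

\begin{lemma}[{cf.~\cite{LPT}, \cite[\S3]{Wang}}]\label{lemma:kernel}
Let $(X,D)$ be an $n$-dimensional log Calabi--Yau pair with maximal
intersection, and let $G\subset\Bir(X,D)$ be finite. Then the kernel of
$G\to\bar{G}$ is abelian of rank at most~$n$.
\end{lemma}
\begin{proof}
On $W$ the kernel fixes a zero-dimensional stratum and preserves each of the
$n$ boundary components through it. Its action on the tangent space at this
point is therefore diagonal. The action is faithful because the group is
finite.
\end{proof}

This proves Theorem~\ref{theorem:groups}(i). For the equivariant minimal model
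program used in the next lemma we refer to~\cite{Prokhorov}.

\begin{lemma}[{cf.~\cite[\S6]{Wang}}]\label{lemma:model}
Let $(X,D)$ be a log Calabi--Yau pair of index one with maximal intersection,
where $\dim X$ is $2$ or~$3$. Let $G\subset\Bir(X,D)$ be finite. Then $(X,D)$
is crepant birational to a log Calabi--Yau pair $(X',D')$ of index one such
that $X'$ is a $G$-Mori fiber space with terminal singularities.
\end{lemma}
\begin{proof}
Write the divisor of $\omega$ on $W$ as $R-D_W$, where $R$ and $D_W$ are
effective and have no common components. Then $D_W$ is reduced, and $R$ is
exceptional over~$X$. Run a $G$-equivariant minimal model program for
$K_W+D_W\sim R$. It ends with a klt variety $Y$ on which the image $R_Y$ of $R$
is nef. On a common resolution, the pull-back of $R_Y$ is bounded above by the
pull-back of~$R$. So it is effective, nef and exceptional over $X$, and it
vanishes by the negativity lemma. Thus $\omega$ has no zeros on~$Y$.

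An equivariant terminalization of $Y$ extracts only divisors of non-positive
discrepancy, so $\omega$ has no zeros on it either. Its canonical class is not
pseudo-effective, since $\omega$ has poles. Hence the $G$-equivariant minimal
model program for the canonical class leads to a $G$-Mori fiber space~$X'$.
Let $D'$ be the divisor of poles of $\omega$ on~$X'$. The discrepancy of any
divisor with respect to $(X',D')$ is the order of $\omega$ along it, so this
pair is log canonical and crepant birational to~$(X,D)$.
\end{proof}

\section{Surfaces}
\label{section:surfaces}

By a \emph{cycle} we mean a cycle of rational curves, including an irreducible
rational curve with one node. For an immersed curve $C$ on a smooth surface,
denote by $n(C)$ the degree of the normal bundle of its normalization. So
$n(C)=C^2$ if $C$ is smooth, and $n(C)=C^2-2$ if it has one node.

Let $S$ be a smooth rational surface with an anticanonical cycle
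$C_1+\ldots+C_\ell$. Put
\begin{equation}\label{eq:c}
c(S)=\sum_{j=1}^{\ell}\big(n(C_j)+3\big)=K_S^2+\ell.
\end{equation}
The number $12-c(S)$ is known as the charge of the pair. We will use the
following standard fact.

\begin{lemma}[{see~\cite[\S2]{Friedman}}]\label{lemma:charge}
One has $c(S)\le 12$. Equality holds if and only if $S$ is toric and the cycle
is its toric boundary.
\end{lemma}

\begin{corollary}\label{corollary:del-Pezzo}
A reduced nodal anticanonical curve on a smooth del Pezzo surface is
connected, and has at most six components and at most six nodes.
\end{corollary}
\begin{proof}
The curve is connected since it is ample. By adjunction it is a smooth
elliptic curve or a cycle. In the second case $n(C_j)\ge -1$ for all $j$, so
$2\ell\le 12$.
\end{proof}

\begin{remark}\label{remark:cycle}
Let $(S,B)$ be a log Calabi--Yau surface whose dual complex is a circle. On
the minimal resolution of a dlt model the boundary is effective and contains a
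cycle~$Z$. The surface is ruled and contains a cycle, so it is rational.
Then $|K+Z|\neq\varnothing$ by adjunction, and so the boundary equals~$Z$.
Thus $(S,B)$ has index one.

Suppose in addition that $B\neq 0$, and let $\tilde{S}\to S$ be the minimal
resolution. The crepant boundary $\tilde{B}$ on $\tilde{S}$ is an anticanonical
cycle. An exceptional curve not contained in $\tilde{B}$ is disjoint from it,
since $K_{\tilde{S}}$ is relatively nef. Therefore $B$ is a cycle, and the
singular points of $S$ on $B$ are nodes of~$B$. They are cyclic quotient
singularities, obtained by contracting chains in~$\tilde{B}$.
\end{remark}

\begin{lemma}[{cf.~\cite[\S4]{Wang}}]\label{lemma:circle}
Let $(S,B)$ be a log Calabi--Yau surface whose dual complex is a circle.
Suppose that an element $g\in\Bir(S,B)$ of finite order acts on this circle by
a rotation of order~$m$. Then $m\le 6$.
\end{lemma}
\begin{proof}
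By Remark~\ref{remark:cycle} and Lemma~\ref{lemma:model} we may assume that
$S$ is a smooth del Pezzo surface or a conic bundle, with an action of~$g$. In
the first case $B$ has at most six components by
Corollary~\ref{corollary:del-Pezzo}. In the second case it has one or two
horizontal components. So the circle contains a non-empty invariant set of at
most six points, whereas every orbit has $m$ points.
\end{proof}

\begin{corollary}\label{corollary:rotations}
Let $(X,D)$ be a three-dimensional log Calabi--Yau pair with maximal
intersection whose dual complex is a sphere or a disc. Let
$G\subset\Bir(X,D)$ be finite. Then every rotation in $\bar{G}$ has order at
most~$6$.
\end{corollary}
\begin{proof}
The center of a rotation of order $m\ge 4$ is an interior vertex $E$ of an
invariant triangulation. An element of $G$ that induces this rotation acts on
$E$ by a crepant birational map, and rotates the link of $E$ with order~$m$.
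Now apply Theorem~\ref{theorem:KX} and Lemma~\ref{lemma:circle}.
\end{proof}

We call the groups $I$, $S_{10}$ and $S_{12}$ \emph{forbidden}.

\begin{lemma}\label{lemma:list}
Suppose that a finite subgroup of $\mathrm{O}(3)$ contains no forbidden group
and no rotation of order greater than~$6$. Then it is conjugate to a subgroup
of $O_h$, $D_{6h}$, $D_{5h}$ or~$D_{4d}$.
\end{lemma}
\begin{proof}
We go through the classification of finite subgroups of $\mathrm{O}(3)$. The
groups $I$ and $I_h$ are excluded, and $T$, $T_d$, $T_h$, $O$ lie in~$O_h$.
In the seven axial series one has $n\le 6$. The groups $C_n$, $C_{nv}$,
$C_{nh}$, $D_n$ lie in $D_{nh}$, which lies in $O_h$ for $n=1,2,4$ and in
$D_{6h}$ for $n=3$. For the groups $S_{2n}\subset D_{nd}$ the values $n=5,6$
are excluded, and $D_{nd}\subset O_h$ for $n\le 3$.
\end{proof}

Since we may replace $G$ by a subgroup, Theorem~\ref{theorem:groups}(ii) will
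follow once we know that $\bar{G}$ is never a forbidden group.

\begin{remark}\label{remark:orbits}
Every orbit of $I$ on the sphere has at least $12$ points. The group $S_{2m}$
has one orbit of two points, which we call the \emph{poles}. The stabilizer of
a pole is a group of rotations of order $m$, and the action is free away from
the poles. The involution in $S_{10}$ is the antipodal map.
\end{remark}

\section{Fibrations}
\label{section:fibrations}

In this section $(X,D)$ is a three-dimensional log Calabi--Yau pair of index
one with maximal intersection, and $X\to B$ is a terminal $G$-Mori fiber space
such that $D$ is $G$-invariant.

\begin{lemma}\label{lemma:dP-fibration}
If $\dim B=1$, then $\bar{G}$ is not forbidden.
\end{lemma}
\begin{proof}
The divisor $D$ cuts out a reduced nodal anticanonical curve on a general
fiber. By Corollary~\ref{corollary:del-Pezzo}, the horizontal components of $D$
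give a non-empty invariant set of at most six points on the sphere. This rules
out~$I$.

For $S_{10}$ and $S_{12}$ this set must consist of the two poles. The curve on
the general fiber is connected, so $D$ has horizontal double curves, and there
are at most six of them. Their blow ups give a non-empty invariant set of at
most six points different from the poles. This contradicts
Remark~\ref{remark:orbits}.
\end{proof}

\begin{lemma}\label{lemma:conic-bundle}
If $\dim B=2$, then $\bar{G}$ is not forbidden.
\end{lemma}
\begin{proof}
The divisor $D$ has degree $2$ on a general fiber, so it has one or two
horizontal components. This rules out~$I$. Suppose that $\bar{G}=S_{2m}$ with
$m\in\{5,6\}$. Then the horizontal components are the poles $P_+$ and $P_-$,
and both are birational sections. Choose a function $t$ with divisor $P_+-P_-$
on the generic fiber. One has $\C(X)=\C(B)(t)$ and
$$
\omega=\frac{dt}{t}\wedge\omega_B,
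$$
where $\omega_B$ is a rational form on~$B$. Under the birational map
$P_+\to B$ it corresponds to the residue of $\omega$. So the valuations of log
discrepancy zero for $\omega_B$ form a circle, namely the link of~$P_+$.

Let $g\in G$ map to a generator of~$\bar{G}$. It interchanges the poles, so
$t\cdot g^*t\in\C(B)$. It follows that $g$ preserves $\omega_B$ up to a
constant, and hence acts on the circle. Its square is a rotation of order~$m$,
so $g$ acts by a rotation too. By Lemma~\ref{lemma:circle} this is possible
only if $m=5$ and $h=g^5$ acts trivially on the circle.

Choose a divisor over $B$ along which $\omega_B$ has a simple pole. The
corresponding valuation $w$ is $h$-invariant. Write $h^*t=b/t$ with
$b\in\C(B)$, and extend $w$ to $\C(X)$ by
$$
\tilde{w}\Big(\sum a_it^i\Big)=\min_i\Big(w(a_i)+\frac{i\,w(b)}{2}\Big),
\qquad a_i\in\C(B).
$$
This formula shows that $\tilde{w}$ is $h$-invariant. Moreover, $\tilde{w}$ is
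monomial in $t$ and a local equation of the chosen divisor, so it has log
discrepancy zero. Thus $h$ has a fixed point on the sphere. But $h$ acts by
the antipodal map, a contradiction.
\end{proof}

\section{Anticanonical boundaries}
\label{section:boundary}

Throughout this section $X$ is a Fano threefold with terminal singularities,
not necessarily $\Q$-factorial. We fix a reducible divisor $D\in|-K_X|$ such
that $(X,D)$ is log canonical and has maximal intersection. Denote by $Z$ the
one-dimensional part of the singular locus of~$D$. Its irreducible components
will be called \emph{double curves}.

The divisor $D$ is $\Q$-Cartier, hence Cohen--Macaulay by
\cite[Corollary~5.25]{KM}. Since the singularities of $X$ are isolated,
adjunction shows that $D$ is semi log canonical with trivial dualizing sheaf.
Such singularities are classified.

\begin{theorem}[{see~\cite[\S4]{KSB}, \cite[\S1]{SB}, \cite{Stevens}}]
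\label{theorem:slc}
A non-normal Gorenstein semi log canonical surface singularity is a double
normal crossing point, a pinch point, or a degenerate cusp. The normalization
of a degenerate cusp consists of $k\ge 1$ toric germs, which are glued
cyclically along their toric boundaries. Its singular locus consists of $k$
smooth branches with linearly independent tangent directions. If its
multiplicity is $\mu$, then its embedding dimension is $\max(3,\mu)$.
\end{theorem}

For a component $P$ of $D$, denote by $P^\nu$ its normalization, and by
$Z_P\subset P^\nu$ the conductor curve. Then $(P^\nu,Z_P)$ is a log
Calabi--Yau surface, and its dual complex is the link of $P$, which is a
circle.

Let $\Gamma\subset\DD(X,D)$ be the set of valuations whose center on $X$ has
positive dimension. The components of $D$ are points of $\Gamma$, and we call
them its \emph{vertices}. At a general point of a double curve $C$ the pair
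has normal crossings. So the valuations with center $C$ are monomial in the
two branches of $D$, and there are two cases.
\begin{itemize}
\item The preimage of $C$ in the normalization of $D$ has two components. Then
these valuations form an open edge that joins two vertices, possibly equal. We
call $C$ \emph{ordinary}. There are no pinch points on it.
\item The preimage is irreducible. Then monodromy interchanges the two
branches, and the valuations form an edge with one end at a vertex and one
free end. We call $C$ \emph{folded}.
\end{itemize}
Thus $\Gamma$ is a graph on the sphere. The connected components of its
complement are called \emph{faces}. A \emph{corner} is a sector at a vertex
between two consecutive germs of edges. Free ends do not count as vertices.

\begin{lemma}\label{lemma:graph}
The graph $\Gamma$ has the following properties.
\begin{itemize}
\item[(i)] It is connected, so that its faces are open discs.
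\item[(ii)] Every $Z_P$ is a cycle. Its components correspond to the germs of
edges at $P$, and its nodes to the corners at~$P$.
\item[(iii)] Taking centers gives a bijection between the faces and the
degenerate cusps of~$D$. The corners of a face correspond to the branches of
$D$ at its center.
\item[(iv)] Every face has at most four corners. If $X$ is Gorenstein at a
degenerate cusp, then $D$ has multiplicity at most~$4$ there.
\end{itemize}
\end{lemma}
\begin{proof}
Since $D$ is ample, its intersection with a general very ample surface is
connected. This gives~(i). As $D$ is reducible, it follows that $Z_P\neq 0$,
so $Z_P$ is a cycle by Remark~\ref{remark:cycle}. On a log resolution, the
boundary cycle on the proper transform of $P$ consists of the proper
transforms of the components of $Z_P$ and of chains contracted to its nodes.
Only the curves of the first kind give edges contained in~$\Gamma$. This
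proves~(ii).

For a point $x\in X$, let $\Phi_x\subset\DD(X,D)$ be the set of valuations with
center~$x$. These sets are open and disjoint, and they cover the complement
of~$\Gamma$. By Koll\'ar's theorem on $\P^1$-links
\cite[Theorem~4.40]{Kollar}, any two zero-dimensional strata over $x$ on a dlt
model are joined by a chain of one-dimensional strata over~$x$. Hence $\Phi_x$
is connected, and it is a face if it is non-empty. The corner given by a node
of $Z_P$ lies in $\Phi_x$, where $x$ is the image of the node. Every face has a
corner, and by Theorem~\ref{theorem:slc} the nodes of the cycles are exactly
the preimages of the degenerate cusps. This proves~(iii).

The index one cover of a terminal threefold singularity has embedding
dimension at most~$4$, see~\cite[\S3]{Reid}. The preimage of $D$ on this cover
is Gorenstein and semi log canonical, so its multiplicity is at most $4$ by
Theorem~\ref{theorem:slc}. It has at least as many branches as $D$. This
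proves~(iv).
\end{proof}

Recall from~\cite[\S10]{Reid} that the non-Gorenstein points of $X$ determine a
basket of cyclic quotient singularities. If $r_1,\ldots,r_N$ are their indices,
then
\begin{equation}\label{eq:RR}
-K_X\cdot c_2(X)+\sum_{i=1}^N\Big(r_i-\frac{1}{r_i}\Big)=24\chi(\OO_X)=24.
\end{equation}
A point of type $\frac{1}{2}(1,1,1)$ contributes $3/2$ to the sum, and any
other non-Gorenstein point contributes at least~$8/3$.

\begin{proposition}\label{proposition:24}
One has
$$
-K_X\cdot Z+\sum_{i=1}^N\Big(r_i-\frac{1}{r_i}\Big)\le 24.
$$
\end{proposition}
\begin{proof}
Outside finitely many points, $X$ is smooth and $D$ has normal crossings. Let
$\mathcal{E}$ be the reflexive extension of $\Omega^1_X(\log D)$ from this open
set. Its determinant is trivial.

Take a log resolution $\pi\colon W\to X$, and let $\Theta$ be the sum of the
proper transform of $D$ and all exceptional divisors. Since $(X,D)$ is log
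canonical, $K_W+\Theta$ is linearly equivalent to an effective divisor. Campana
and P\u{a}un~\cite{CP} proved that if $K_W+\Theta$ is pseudo-effective, then
every torsion free quotient of $\Omega^1_W(\log\Theta)$ has non-negative degree
on every movable curve class. Applying this to the class $(\pi^*K_X)^2$, we
see that $\mathcal{E}$ is slope semistable with respect to~$-K_X$.

Let $S\in|-qK_X|$ be general, where $q$ is large and divisible. Then $S$ is
smooth and lies in the above open set. The restriction $\mathcal{E}\vert_S$ is
semistable by~\cite{Flenner}, so the Bogomolov inequality gives
$c_2(\mathcal{E})\cdot S\ge 0$.

On the same open set there is the residue sequence
$$
0\longrightarrow\Omega^1_X\longrightarrow\mathcal{E}\longrightarrow
\nu_*\OO_{D^\nu}\longrightarrow 0,
$$
where $\nu\colon D^\nu\to D$ is the normalization. The quotient
$\nu_*\OO_{D^\nu}/\OO_D$ is a sheaf of rank one on~$Z$. Therefore
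$$
-c_2(\mathcal{E})=\mathrm{ch}_2(\mathcal{E})=
\Big(\frac{K_X^2}{2}-c_2(X)\Big)+\Big(-\frac{D^2}{2}+Z\Big)=Z-c_2(X).
$$
Hence $-K_X\cdot Z\le -K_X\cdot c_2(X)$, and it remains to use~\eqref{eq:RR}.
\end{proof}

We will also need a version of the triple point formula for one special kind
of boundary.

\begin{lemma}\label{lemma:quadruple}
Suppose that $X$ is Gorenstein along $Z$, all double curves are ordinary, and
every face has four corners. Then each $P^\nu$ is smooth along~$Z_P$.
Moreover, if $C_1$ and $C_2$ are the two preimages of a double curve $C$ in the
normalization of $D$, then
$$
n(C_1)+n(C_2)\ge -K_X\cdot C\ge 1.
$$
\end{lemma}
\begin{proof}
At a degenerate cusp, $D$ has four branches and multiplicity at most~$4$. So
all the branches are smooth, which gives the first assertion. Being glued
cyclically from four smooth germs, the singularity is analytically isomorphic
to
$$
\{xz=yw=0\}\subset\C^4.
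$$
All other points of $Z$ are double normal crossing points of~$D$.

Let $\mathcal{T}$ be the pull-back of $\mathcal{E}xt^1(\Omega^1_D,\OO_D)$ to
the normalization of $C$, taken modulo torsion. At normal crossing points,
$\mathcal{T}$ is canonically the tensor product of the normal bundles of $C_1$
and~$C_2$. This identification extends over the degenerate cusps. Indeed, in
the above coordinates
$$
\mathcal{E}xt^1(\Omega^1_D,\OO_D)\cong\OO_D/(x,z)\oplus\OO_D/(y,w).
$$
Along the $x$-axis, $\mathcal{T}$ is generated by the deformation
$yw=\varepsilon$, and this corresponds to the generator
$\partial_y\otimes\partial_w$ of the tensor product. Thus
$\deg\mathcal{T}=n(C_1)+n(C_2)$.

The divisor $D$ is Cartier near $C$, so the conormal sequence gives a map
$$
\OO_D(D)\longrightarrow\mathcal{E}xt^1(\Omega^1_D,\OO_D).
$$
It is surjective at smooth points of $X$, in particular at a general point
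of~$C$. Hence $\deg\mathcal{T}\ge D\cdot C$, and the latter is a positive
integer.
\end{proof}

\section{Fano threefolds}
\label{section:Fano}

Let $X$ be a terminal Fano threefold with an action of a finite group $G$, and
let $D\in|-K_X|$ be an invariant divisor such that $(X,D)$ is log canonical with
maximal intersection. We assume that $\bar{G}$ is forbidden, and look for a
contradiction. The group $\bar{G}$ has no fixed points on the sphere, so $D$ is
reducible, and the results of~\S\ref{section:boundary} apply.

\begin{remark}\label{remark:stabilizers}
A rotation that preserves a germ of an edge at a vertex, or a corner, is
trivial. So a group of rotations that preserves an edge of $\Gamma$ has order
at most~$2$. A group of rotations that preserves a face permutes its corners
freely by cyclic shifts. By Lemma~\ref{lemma:graph}(iv) it is cyclic of order
at most~$4$.
\end{remark}

\begin{lemma}\label{lemma:icosahedral}
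One has $\bar{G}\neq I$.
\end{lemma}
\begin{proof}
Suppose that $\bar{G}=I$. By Remark~\ref{remark:stabilizers}, every orbit of
double curves has length at least~$30$. Since $\A_5$ has no elements of
order~$4$, every orbit of degenerate cusps has length at least~$20$. Any other
point of $Z$ lies on a single double curve, so its orbit has length at
least~$30$. As $20\cdot\frac{3}{2}>24$, Proposition~\ref{proposition:24} shows
that $X$ is Gorenstein along~$Z$. But then $-K_X\cdot Z\ge 30$, which
contradicts the same proposition.
\end{proof}

From now on $\bar{G}=S_{2m}$, where $m\in\{5,6\}$. By
Remark~\ref{remark:stabilizers} the poles are vertices of~$\Gamma$, that is,
components $P_+$ and $P_-$ of~$D$. A homeomorphism of finite order of an
interval or an open disc has a fixed point. Therefore $\bar{G}$ acts freely on
the sets of edges, of faces, and of the remaining vertices. In particular,
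every $G$-orbit in $Z$ has at least $2m\ge 10$ points.

Let $v$, $e$, $e'$ and $f$ be the numbers of orbits of non-polar components,
ordinary double curves, folded double curves, and faces. A folded edge and its
free end cancel in Euler's formula, which therefore reads
\begin{equation}\label{eq:Euler}
e=v+f,\qquad f\ge 1.
\end{equation}

\begin{lemma}\label{lemma:Gorenstein}
The threefold $X$ is Gorenstein along $Z$, and $e+e'\le 2$.
\end{lemma}
\begin{proof}
Suppose that $Z$ contains a non-Gorenstein point. Since
$10\cdot\frac{8}{3}>24$, Proposition~\ref{proposition:24} shows that all such
points have type $\frac{1}{2}(1,1,1)$, and that $-K_X\cdot Z\le 9$. The degree
of a double curve is a positive multiple of $1/2$, and the orbits have length
at least~$10$. Hence there is only one orbit of double curves, and each of
them satisfies
\begin{equation}\label{eq:half}
-K_X\cdot C=\frac{1}{2}.
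\end{equation}
By~\eqref{eq:Euler} we get $e=f=1$ and $e'=0$.

Let $x\in Z$ be a non-Gorenstein point. On its index one cover
$\C^3\to\C^3/\{\pm 1\}$ write
$$
\omega=\frac{dx_1\wedge dx_2\wedge dx_3}{\varphi}.
$$
The function $\varphi$ is odd, and the surface $\tilde{D}=\{\varphi=0\}$ is
singular along a curve through the origin. So $\varphi$ vanishes there to
order at least~$3$. Thus $\tilde{D}$ has a degenerate cusp, and the origin is a
log canonical center. Consequently $x$ is the center of a face. Since $f=1$,
the non-Gorenstein points on $Z$ are exactly the degenerate cusps of~$D$.

By Theorem~\ref{theorem:slc}, the branches of the singular locus of $\tilde{D}$
are smooth and have distinct tangent lines. So each of them is invariant
under~$-1$. Let $\hat{X}\to X$ be the blow up of the non-Gorenstein points
on~$Z$, with exceptional divisor~$E$. We see that the proper transform of each
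branch of $Z$ at such a point meets $E$ transversally at one point.

An ordinary double curve $C$ has the same normalization as a component of some
cycle~$Z_P$. Hence it has exactly two branches at degenerate cusps, and its
proper transform satisfies $E\cdot\hat{C}=2$. It follows that
$$
K_{\hat{X}}\cdot\hat{C}=K_X\cdot C+\frac{1}{2}E\cdot\hat{C}=K_X\cdot C+1.
$$
The left hand side is an integer, because $\hat{X}$ is Gorenstein
along~$\hat{C}$. This contradicts~\eqref{eq:half}.

Thus $X$ is Gorenstein along $Z$, and every double curve has degree at
least~$1$. Proposition~\ref{proposition:24} gives $2m(e+e')\le 24$, whence
$e+e'\le 2$.
\end{proof}

\begin{lemma}\label{lemma:two-components}
One has $v\ge 1$.
\end{lemma}
\begin{proof}
Suppose that $D=P_++P_-$. Let $Z_1$ be the union of the double curves contained
in $P_+\cap P_-$. It is invariant, and it is non-empty since $\Gamma$ is
connected. So it has at least $10$ components, and $-K_X\cdot Z_1\ge 10$. Let
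$B_\pm\subset Z_{P_\pm}$ be the union of the curves over~$Z_1$. We use
Mumford's intersection numbers on the normal surfaces $P_\pm^\nu$. Since $G$
interchanges the poles, $B_+^2=B_-^2$.

Choose a small $\Q$-factorialization $X'\to X$, not necessarily equivariant,
and let $P'_\pm$ be the proper transforms of~$P_\pm$. The pull-back of $-K_X$
is $P'_++P'_-$, so
$$
-K_X\cdot Z_1=(P'_++P'_-)\cdot P'_+\cdot P'_-.
$$
The restriction of $P'_-$ to the normalization of $P'_+$ is a $\Q$-divisor
whose push-forward to $P_+^\nu$ equals~$B_+$. A birational push-forward cannot
decrease the self-intersection, so $P'_+\cdot(P'_-)^2\le B_+^2$. The same holds
with the signs interchanged. Therefore
\begin{equation}\label{eq:five}
B_+^2\ge 5.
\end{equation}

Assume that $B_+\neq Z_{P_+}$. Then $B_+$ is a disjoint union of chains, and
one of them has positive self-intersection. The stabilizer of $P_+$ rotates
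the cycle non-trivially, so it moves this chain to another one. We obtain two
disjoint curves of positive self-intersection, contrary to the Hodge index
theorem.

Hence $B_+=Z_{P_+}\sim -K_{P_+^\nu}$, and this cycle has $\ell\ge 10$
components. Let $s$ be the number of its nodes at which $P_+^\nu$ is singular.
The image of each node lies on $P_-$, and $D$ has multiplicity at most $4$ there
by Lemmas~\ref{lemma:graph}(iv) and~\ref{lemma:Gorenstein}. The multiplicity of
$D$ is at least the sum of the multiplicities of its normalized branches. So
$P_+^\nu$ has multiplicity at most~$3$ at each node.

Let $\pi\colon S\to P_+^\nu$ be the minimal resolution. If the chain $E_j$ over
a singular node has self-intersections $-b_j$, then the multiplicity of this
point is $2+\sum(b_j-2)$. Thus $\sum(b_j-2)\le 1$. The discrepancies $-a_j$ of
the curves $E_j$ satisfy $0\le a_j<1$, so the point contributes
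$\sum a_j(b_j-2)\le 1$ to $(\pi^*K_{P_+^\nu})^2-K_S^2$. The singularities away
from the cycle are Du Val and contribute nothing. The anticanonical cycle on
$S$ has at least $\ell+s$ components, so Lemma~\ref{lemma:charge} gives
$$
B_+^2\le K_S^2+s\le 12-(\ell+s)+s\le 2.
$$
This contradicts~\eqref{eq:five}.
\end{proof}

\begin{proposition}\label{proposition:Fano}
If $X$ is a terminal Fano threefold, then $\bar{G}$ is not forbidden.
\end{proposition}
\begin{proof}
We continue with the above notation. By~\eqref{eq:Euler} and
Lemmas~\ref{lemma:Gorenstein} and~\ref{lemma:two-components}, the only
remaining case is
$$
v=f=1,\qquad e=2,\qquad e'=0.
$$
There are $4m$ edges, hence $8m$ corners, and the $2m$ faces form one orbit.
So every face has four corners, and Lemma~\ref{lemma:quadruple} applies.

For a component $P$ of $D$, write $c(P)$ for the number~\eqref{eq:c} computed
on the minimal resolution of~$P^\nu$. This resolution is an isomorphism
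near~$Z_P$. Let $Q$ be a non-polar component. Summing the inequality of
Lemma~\ref{lemma:quadruple} over all double curves, we find
$$
2m\,c(Q)+2c(P_+)=\sum_C\big(n(C_1)+n(C_2)+6\big)\ge 28m,
$$
that is,
$$
c(Q)+\frac{c(P_+)}{m}\ge 14.
$$
The rotation group of order $m$ permutes the components of $Z_{P_+}$ freely, so
$c(P_+)/m$ is an integer. By Lemma~\ref{lemma:charge} it is at most $12/m<3$,
and $c(Q)\le 12$. We conclude that $c(Q)=12$ and $c(P_+)=2m$.

Let $\ell$ be the number of components of~$Z_Q$. Counting germs of edges, we
see that $Z_{P_+}$ has $m(4-\ell)$ components, so $\ell\le 3$. By
Lemma~\ref{lemma:charge} the resolution of $Q^\nu$ is toric, and the cycle is
its toric boundary. Hence $\ell=3$, the surface is $\P^2$, and all components
of $Z_Q$ have $n=1$. Then $Z_{P_+}$ is a single orbit of $m$ curves, and the
equality $c(P_+)=2m$ shows that they have $n=-1$. The same is true
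for~$Z_{P_-}$. Thus $n(C_1)+n(C_2)\le 0$ for any double curve $C\subset P_+$,
which contradicts Lemma~\ref{lemma:quadruple}.
\end{proof}

Together with Lemmas~\ref{lemma:model}, \ref{lemma:dP-fibration}
and~\ref{lemma:conic-bundle}, Proposition~\ref{proposition:Fano} shows that
$\bar{G}$ never contains a forbidden group. In view of
Corollary~\ref{corollary:rotations} and Lemma~\ref{lemma:list}, this proves
Theorem~\ref{theorem:groups}(ii).

\begin{proof}[Proof of Theorem~\ref{theorem:Jordan}(i)]
Let $G\subset\Bir(X,D)$ be finite. If $(X,D)$ has index one, the assertion
follows from Theorem~\ref{theorem:groups}(i),(ii), because the four groups
listed there are solvable of order at most~$48$.

Suppose that $D$ is integral, and let $q$ be the least positive integer with
$q(K_X+D)\sim 0$. Let $\theta$ be a $q$-canonical form with divisor $-qD$. The
cyclic cover defined by $\sqrt[q]{\theta}$ is a log Calabi--Yau pair of index
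one. It has maximal intersection, since $\DD(X,D)$ is a finite quotient of its
dual complex. The group $G$ preserves $\theta$ up to constants, so every element
of $G$ has $q$ lifts to the cover. These lifts form a finite group of crepant
birational maps. The assertion holds for this group, and hence for its
quotient~$G$.

If $D$ is not integral, then $\DD(X,D)$ is a disc by Theorem~\ref{theorem:KX}.
By Corollary~\ref{corollary:rotations} the group $\bar{G}$ is cyclic or
dihedral of order at most $12$, and we finish by Lemma~\ref{lemma:kernel}.
\end{proof}

\section{Examples}
\label{section:examples}

Let $x,y,z$ be affine coordinates on~$\P^3$. The dual complex of
$(\P^3,\Delta)$ is the sphere $(\R^3\setminus\{0\})/\R_{>0}$, where a point
$(a,b,c)$ stands for the monomial valuation with these weights.

\begin{example}\label{example:monomial}
The group $\mathrm{GL}_3(\Z)$ embeds into $\Bir(\P^3,\Delta)$ as the group of
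monomial maps, and it acts on the sphere linearly. It contains both $O_h$
and~$D_{6h}$.

Let $p>48$ be a prime, let $T\cong(\Z/p\Z)^3$ be the $p$-torsion subgroup of
the torus, and put
$$
G=T\rtimes O_h\subset\Bir(\P^3,\Delta).
$$
A subgroup of $G$ of index less than $48$ contains the normal Sylow
subgroup~$T$ properly. Since $O_h$ acts on $T$ faithfully, such a subgroup is
not abelian.
\end{example}

\begin{example}\label{example:Lyness}
Consider the volume-preserving maps
$$
\alpha(x,y,z)=\Big(y,\frac{1+y}{x},z\Big),\quad
\beta(x,y,z)=(y,x,z),\quad
\gamma(x,y,z)=\Big(x,y,\frac{1}{z}\Big).
$$
The first is the classical Lyness map of order $5$, and
$\beta\alpha\beta=\alpha^{-1}$. The involution $\gamma$ commutes with both.
On the plane $c=0$ the map $\alpha$ acts by
$(a,b)\mapsto(b,\min(0,b)-a)$, so it permutes cyclically the points
$$
(1,0),\ (0,-1),\ (-1,-1),\ (-1,0),\ (0,1).
$$
The map $\beta$ acts on this plane by a reflection. Both preserve the
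coordinate $c$, while $\gamma$ changes its sign. Thus these maps generate a
group of order $20$ that acts on the sphere as~$D_{5h}$.
\end{example}

\begin{example}\label{example:Todd}
Consider the volume-preserving maps
$$
\sigma(x,y,z)=\Big(y,z,\frac{1+y+z}{x}\Big),\qquad\tau(x,y,z)=(z,y,x).
$$
The map $\sigma$ is Todd's recurrence; the log Calabi--Yau threefold attached
to it was studied by Ducat~\cite{Ducat}. The recurrence runs through the terms
\begin{gather*}
x,\quad y,\quad z,\quad \frac{1+y+z}{x},\quad \frac{1+x+y+z+xz}{xy},\\
\frac{(1+x+y)(1+y+z)}{xyz},\quad \frac{1+x+y+z+xz}{yz},\quad \frac{1+x+y}{z}
\end{gather*}
and then repeats. Also $\tau\sigma\tau=\sigma^{-1}$, so $\sigma$ and $\tau$
generate a dihedral group $G$ of order~$16$.

On the sphere $\sigma$ acts by $(a,b,c)\mapsto(b,c,\min(0,b,c)-a)$. The orbit
of $(1,0,0)$ has eight points, and all the linear pieces of this map have
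determinant~$-1$. Hence $\sigma$ generates~$S_8$. Every non-trivial normal
subgroup of $G$ contains $\sigma^4$, so the action of $G$ is faithful. The only
dihedral subgroup of $\mathrm{O}(3)$ of order $16$ that contains $S_8$
is~$D_{4d}$. Thus $\bar{G}=D_{4d}$.
\end{example}

Passing to subgroups in Examples~\ref{example:monomial}, \ref{example:Lyness}
and~\ref{example:Todd}, we obtain Theorem~\ref{theorem:groups}(iii). Finally,
Theorem~\ref{theorem:Jordan}(ii) follows from Theorem~\ref{theorem:Jordan}(i)
and Example~\ref{example:monomial}.

\end{document}
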